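\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{The Douglas Property up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reproducing kernel $k$ is a complete Pick kernel exactly when
Gleason's problem is solvable in $H^2(k)$ and the matrix Toeplitz corona
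theorem holds for its multipliers. This is the case $\gamma=1$ of a
characterization of the Douglas property with constant $\gamma$.
Two problems of McCullough and Trent are solved.
\end{abstract}
\maketitle

\section{Introduction}

Suppose $A$ and $B$ are bounded Hilbert space operators with a common
codomain. By the lemma of Douglas \cite{D}, the inequality
$AA^*\succeq BB^*$ is precisely what is needed to solve $AX=B$ with a
contraction $X$. If $A$ and $B$ are multipliers of a reproducing kernel
Hilbert space, can $X$ be taken to be a multiplier too, and at what cost
in norm?

Leech \cite{L} showed that for the Hardy space of the disk there is no
cost, and Ball, Trent and Vinnikov \cite{BTV} extended his theorem to
complete Pick kernels. McCullough and Trent call this the Douglas
property of the multiplier algebra. They prove that, among the kernels
they call nice, only complete Pick kernels have it
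\cite[Theorem~1.10]{MT}. They also show that for the Bergman spaces of
balls, and the Hardy spaces of balls and polydisks in dimension at least
two, there may be no multiplier solution at all
\cite[Theorem~1.12]{MT}. They then ask for a description of the nice
kernels for which a solution of some norm always exists
\cite[Problem~5.2]{MT}, and whether their unsolvable equations can be
taken with $B=I$ \cite[Problem~5.3]{MT}.

Theorem~\ref{thm:main} below strengthens the first of their theorems in
three ways. Niceness is replaced by a weaker hypothesis, which is also
necessary. Only the equations $AX=I$ with finitely many rows need to be
solvable. Finally, solutions may have norm up to any given $\gamma\ge1$,
and the same $\gamma$ appears in the resulting condition on the kernel.
This answers the first problem. Theorem~\ref{thm:exotic} shows that the
answer includes more than the complete Pick spaces with equivalent norms.
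Theorem~\ref{thm:corona} answers the second problem affirmatively.

The next two subsections contain the definitions. The results are stated,
and compared with earlier work, in Subsection~\ref{sec:results}.

\subsection{Kernels and multipliers}
Let $k$ be a positive semi-definite kernel on a set $\Omega$, let
$H^2(k)$ be its Hilbert space, and put $k_w=k(\cdot,w)$. Throughout,
$H^2(k)$ and all coefficient spaces are separable, and each $k_w$ is
nonzero. We also assume that no two of the $k_w$ are proportional. This
is only a normalization, since discarding redundant points changes
neither the space nor its multipliers.

Write $\M(k)$ for the multiplier algebra, $\M_{E,F}$ for the multipliers
with values in $B(E,F)$, and $\|\Phi\|$ for the norm of the
multiplication operator $M_\Phi$. A closed subspace
$N\subset H^2(k)\otimes E$ is \emph{invariant} if $\phi N\subset N$ for
all $\phi\in\M(k)$. Its projection is $P_N$, and its kernel $K_N$ is
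given by
\[
 \ip{K_N(z,w)u}{v}=\ip{P_N(k_w\otimes u)}{k_z\otimes v}.
\]
The subspaces of $H^2(k)$ of functions vanishing at a point $\omega$, or
on a set $X$, are denoted by $H_\omega$ and $H_X$.

As in \cite{MT}, $k$ is a \emph{complete Pick kernel} if for each
$\omega$ there is a kernel $L\succeq0$ with $K_{H_\omega}=Lk$. It is
\emph{nice} if $k(z,w)[p(z)p(w)^*-q(z)q(w)^*]=1$ for some
$p,q\in\M_{\ell^2,\C}$.

\begin{definition}\label{def:gleason}
A point $\omega$ is a \emph{Gleason point} if $H_\omega=\ran M_g$ for
some row $g\in\M_{\ell^2,\C}$. We call $k$ a \emph{Gleason kernel} if its
Gleason points form a set of uniqueness for $H^2(k)$.
\end{definition}

\begin{remark}
Every nice kernel is a Gleason kernel, and for a space of holomorphic
functions on a domain one Gleason point is enough
(Lemma~\ref{lem:gleason}). Gleason kernels need not be nice. For example,
$(1+2z\bar w)/(1-z\bar w)$ is the kernel of an equivalent norm on
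$H^2(\D)$, and it has zeros.
\end{remark}

A \emph{zero subspace} is a subspace of the form
\[
 N=\{f\in H^2(k)\otimes\C^n:\ip{f(\omega_i)}{v_i}=0,\ 1\le i\le m\},
\]
where $v_i\in\C^n$ and the points $\omega_i$ need not be distinct. Its
kernel is a Schur complement of $kI_n$, so the following condition
involves only the values of $k$.

\begin{definition}\label{def:pick}
Let $\gamma\ge1$. We call $k$ a \emph{$\gamma$-Pick kernel} if for every
zero subspace $N$ there is a matrix-valued kernel $L\succeq0$ such that
\[
 K_N\preceq Lk\preceq\gamma^2K_N.
\]
\end{definition}

\subsection{The Douglas and corona properties}

\begin{definition}
The algebra $\M(k)$ has the \emph{$\gamma$-Douglas property} if for all
$A\in\M_{E,G}$ and $B\in\M_{F,G}$ with $M_AM_A^*\succeq M_BM_B^*$ there
is $C\in\M_{F,E}$ with $AC=B$ and $\|C\|\le\gamma$. It has the
\emph{$\gamma$-corona property} if this holds in the special cases
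$F=G=\C^n$, $B=I$, $n\ge1$.
\end{definition}

Padding with zeros shows that the $1$-Douglas property is the Douglas
property of \cite{MT}. The \emph{bounded Douglas property} asks for $C$
with no condition on its norm. By a direct sum argument, it is equivalent
to the $\gamma$-Douglas property for some $\gamma$
\cite[Problem~5.2]{MT}.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For a kernel $k$ and a number $\gamma\ge1$, the following are equivalent.
\begin{enumerate}[\upshape(i)]\itemsep=4pt
\item $k$ is a Gleason kernel and $\M(k)$ has the $\gamma$-Douglas
property.
\item $k$ is a Gleason kernel and $\M(k)$ has the $\gamma$-corona
property.
\item Whenever $z_1,\dots,z_m\in\Omega$, not necessarily distinct, and
$a_i,b_i\in\C^r$ satisfy
\begin{equation}\label{eq:pick}
 \big[(\ip{a_j}{a_i}-\ip{b_j}{b_i})\,k(z_i,z_j)\big]_{i,j=1}^m\succeq0,
\end{equation}
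there is $C\in\M_{\C^r,\C^r}$ with $\|C\|\le\gamma$ and
$C(z_i)^*a_i=b_i$ for all $i$.
\item For every $E$ and every invariant $N\subset H^2(k)\otimes E$ there
is $\Phi\in\M_{\ell^2,E}$ with
$P_N\preceq M_\Phi M_\Phi^*\preceq\gamma^2P_N$.
\item $k$ is a $\gamma$-Pick kernel.
\end{enumerate}
For $\gamma=1$, these conditions hold if and only if $k$ is a complete
Pick kernel.
\end{theorem}

When $\gamma=1$, conditions (iii) and (iv) are known characterizations of
complete Pick kernels \cite{AM2,MT0}. Luo, McCullough and Tsikalas
\cite{LMT} recently proved a version of their equivalence for strongly
regular pairs of holomorphic kernels, again with contractive and
partially isometric multipliers. The new points here are the arbitrary
constant and the implication from (ii), whose hypothesis concerns only
globally defined multipliers. Example~\ref{ex:dense} shows that the
Gleason condition cannot be traded for density of the multipliers.

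\begin{corollary}\label{cor:bounded}
For a Gleason kernel $k$, and in particular for a nice kernel, the
following are equivalent: $\M(k)$ has the bounded Douglas property; $k$
is a $\gamma$-Pick kernel for some $\gamma$; every invariant subspace of
$H^2(k)\otimes\ell^2$ is the range of a multiplier in
$\M_{\ell^2,\ell^2}$.
\end{corollary}

\begin{corollary}\label{cor:bergman}
If $k$ is the Bergman kernel of a bounded pseudoconvex domain in $\C^d$,
$d\ge2$, then $\M(k)$ does not have the bounded Douglas property.
\end{corollary}

The bounded Douglas property survives passage to an equivalent norm. This
accounts for \cite[Example~5.1]{MT}, and it suggests that every example
might be a renormed complete Pick space. That is false.

\begin{theorem}\label{thm:exotic}
Let $\psi(z)=z(1-z^2)/4$. The kernel
\[
 k(z,w)=\frac{1+\psi(z)\overline{\psi(w)}}{1-z^2\bar w^2},
 \qquad z,w\in\D,
\]
is nice, and $\M(k)$ has the $\sqrt2$-Douglas property. However, no
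complete Pick kernel on $\D$ has the same set of multipliers as $k$.
\end{theorem}

The last result shows that $B=I$ is possible in
\cite[Theorem~1.12]{MT}, even with $M_A$ almost coisometric.

\begin{theorem}\label{thm:corona}
Let $k$ be the kernel of $H^2(\D^d)$ with $d\ge2$, or the kernel
$(1-\ip zw)^{-\alpha}$ on the ball $\mathbb B^d$ with $d\ge1$ and
$\alpha>1$. For every $0<\delta<1$ there is $A\in\M_{\ell^2,\ell^2}$
such that
\[
 \delta^2I\preceq M_AM_A^*\preceq I,
\]
but $AX=I$ has no bounded holomorphic solution $X$.
\end{theorem}

The Hardy and Bergman spaces of the ball are the cases $\alpha=d$ and
$\alpha=d+1$. The range of $\alpha$ is sharp, since $0<\alpha\le1$ gives
complete Pick kernels. The Toeplitz corona theorems of \cite{AM1,Am,TW}
for polydisks and balls impose a lower bound over a whole family of
kernels or weights. Theorem~\ref{thm:corona} shows that for
operator-valued data the Hardy space alone does not suffice. Functions on
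the disk with a \emph{pointwise} lower bound $\delta$ and no bounded
holomorphic one-sided inverse were first found by Treil; see \cite{T},
where they are constructed for $\delta<1/3$.

Section~\ref{sec:prelim} contains two lemmas on Gleason points. The three
theorems are proved in Sections~\ref{sec:main}, \ref{sec:exotic}
and~\ref{sec:corona}, and Section~\ref{sec:questions} has an example and
some open questions.

\section{Preliminary Results}\label{sec:prelim}

We use the following standard facts freely; see \cite[Section~2]{MT} and
\cite{AM2}. A multiplier satisfies
$M_\Phi^*(k_z\otimes v)=k_z\otimes\Phi(z)^*v$. Hence
$M_AM_A^*\succeq M_BM_B^*$ means that
$[A(z)A(w)^*-B(z)B(w)^*]k(z,w)\succeq0$. A function $\Phi$ is a
multiplier of norm at most $\gamma$ if and only if
$[\gamma^2-\Phi(z)\Phi(w)^*]k(z,w)\succeq0$. A bounded operator whose
matrix entries lie in $\M(k)$ is a multiplier. Closed balls of
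$\M_{E,F}$ are compact in the weak operator topology (wot), and point
evaluations are wot continuous.

For matrices, $\circ$ is the Schur product and $\sigma$ is the sum of the
entries. A Hermitian matrix $P$ is positive semi-definite if and only if
$\sigma(P\circ S)\ge0$ for all $S\succeq0$. Writing
$\Gamma_a=[\ip{a_j}{a_i}]$ for the Gram matrix of $a_1,\dots,a_m$, we have
\begin{equation}\label{eq:gram}
 \Big\|\sum_i h_i\otimes a_i\Big\|^2=\sigma(\Gamma_h\circ\Gamma_a).
\end{equation}

\begin{lemma}\label{lem:gleason}
If $k$ is nice, then every point is a Gleason point. If $H^2(k)$ consists
of holomorphic functions on a domain in $\C^d$ and has a Gleason point,
then $k$ is a Gleason kernel.
\end{lemma}

\begin{proof}
Suppose a row multiplier $g$ vanishes at $\omega$ and $M_g^*$ is bounded
below on a closed subspace of codimension one. Then $M_g^*$ has closed
range and its kernel is exactly $\C k_\omega$. Thus $\ran M_g=H_\omega$.
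We use this criterion twice.

Let $k$ be nice. The operator $R=M_pM_p^*-M_qM_q^*$ sends every $k_w$ to
the constant function $1$, so $\ker R$ has codimension one. For
$f\in\ker R$ we have $\|M_p^*f\|=\|M_q^*f\|$, and the triangle inequality
gives
\[
 (\|p(\omega)\|-\|q(\omega)\|)\,\|f\|
 \le\|M_{p-p(\omega)}^*f\|+\|M_{q-q(\omega)}^*f\|.
\]
Since $\|p(\omega)\|^2-\|q(\omega)\|^2=1/k(\omega,\omega)>0$, the
criterion applies to the row $g=[\,p-p(\omega)\ \ q-q(\omega)\,]$.

In the holomorphic case, let $H_\omega=\ran M_g$. Then $g(\omega)=0$ and
$M_g^*$ is bounded below on $H_\omega$. The row $g$ is bounded and has
holomorphic entries, so it is continuous. Therefore $M_{g-g(x)}^*$ is
bounded below on $H_\omega$ for $x$ near $\omega$. The Gleason points
thus contain a nonempty open set, which is a set of uniqueness.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X$ be a finite set of Gleason points. There are $e_x\in\M(k)$ with
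$e_x(y)=\delta_{xy}$ for $x,y\in X$. There is also a row multiplier $g$
that vanishes on $X$ and satisfies $M_gM_g^*\succeq P_{H_X}$.
\end{lemma}

\begin{proof}
Choose rows $g_x$ with $\ran M_{g_x}=H_x$. Since
$\ker M_{g_x}^*=\C k_x$, the row $g_x$ vanishes at $x$ and nowhere else.
Suitable multiples of products of entries of these rows give the $e_x$.
Put $e=1-\sum_x e_x$, and let $g$ be the row formed from $e$ and all the
$e_xg_x$. It vanishes on $X$. If $f\in H_X$, write $f=g_xf_x$ for each
$x$. Then $f=ef+\sum_xe_xg_xf_x\in\ran M_g$. By the Douglas lemma, a
multiple of $g$ has the required property.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:main}

The work is done in three lemmas. The first converts an interpolation
problem into a corona problem.

\begin{lemma}\label{lem:A}
If $\M(k)$ has the $\gamma$-corona property, then condition
{\upshape(iii)} holds whenever the $z_i$ are Gleason points.
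\end{lemma}

\begin{proof}
Let $X=\{z_1,\dots,z_m\}$, and take $e_x$ and $g$ from
Lemma~\ref{lem:finite}. Let $F,G\in\M_{\C^r,\C^m}$ have $i$th rows
$e_{z_i}a_i^*$ and $e_{z_i}b_i^*$, and let $(\delta_i)$ be the standard
basis. For $x\in X$, the vector $M_F^*(k_x\otimes\delta_i)$ equals
$k_{z_i}\otimes a_i$ if $x=z_i$ and is zero otherwise. The same holds for
$G$ and $b_i$. So \eqref{eq:pick} says that the compression of
$M_FM_F^*-M_GM_G^*$ to $H_X^\perp\otimes\C^m$ is positive semi-definite.

Fix $\eta>0$ and put $A=[\,F\ \ \eta I_m\ \ t\,g\otimes I_m\,]$. For
sufficiently large $t$,
\[
 M_AM_A^*-M_GM_G^*\succeq
 M_FM_F^*-M_GM_G^*+\eta^2I+t^2P_{H_X}\otimes I_m\succeq\tfrac12\eta^2I.
\]
Now set
\[
 \widetilde A=\begin{pmatrix}A&0\\0&I_r\end{pmatrix},\qquad
 B_\varepsilon=\begin{pmatrix}\varepsilon I_m&G\\
 0&\varepsilon I_r\end{pmatrix}.
\]
The operator
$M_{\widetilde A}M_{\widetilde A}^*-M_{B_\varepsilon}M_{B_\varepsilon}^*$
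is positive and invertible at $\varepsilon=0$, and hence for some
$\varepsilon>0$. For this $\varepsilon$ the inverse of $B_\varepsilon$ is
a multiplier, so the corona property applies to
$B_\varepsilon^{-1}\widetilde A$. It gives $\widetilde C$ with
$\widetilde A\widetilde C=B_\varepsilon$ and
$\|\widetilde C\|\le\gamma$. The upper right block of $\widetilde C$ is a
column with entries $C_1,C_2,C_3$ such that
\[
 FC_1+\eta C_2+t(g\otimes I_m)C_3=G.
\]
Evaluating the $i$th row at $z_i$ gives
$\|C_1(z_i)^*a_i-b_i\|\le\eta\gamma$. Since $\|C_1\|\le\gamma$, a wot
cluster point of the $C_1$ as $\eta\to0$ solves the problem.
\end{proof}

The second lemma is a cone separation argument in the manner of Agler;
see \cite{AM2}.

\begin{lemma}\label{lem:B}
If condition {\upshape(iii)} holds for all nodes $z_i$ in some set of
uniqueness $\Omega_0$, then condition {\upshape(iv)} holds.
\end{lemma}

\begin{proof}
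By separability we may take $\Omega_0$ countable. Let $\Xi$ be the set of
pairs $\xi=(z,u)$, with $z\in\Omega_0$ and $u$ in a fixed orthonormal
basis of $E$. Put $h_\xi=P_N(k_z\otimes u)$.

Fix finitely many pairs $\xi_i=(z_i,u_i)$, $1\le i\le m$, and write
$h_i=h_{\xi_i}$ and $\kappa=[k(z_i,z_j)]$. We claim that some matrix
$L\succeq0$ satisfies
\begin{equation}\label{eq:sandwich}
 \Gamma_h\preceq L\circ\kappa\preceq\gamma^2\Gamma_h.
\end{equation}
Otherwise $(\Gamma_h,\gamma^2\Gamma_h)$ lies outside the convex cone
\[
 \{(L\circ\kappa-S,\ L\circ\kappa+S'):L,S,S'\succeq0\}.
\]
This cone is closed: since $\kappa$ has positive diagonal, a bound on the
second component bounds $L$ and $S'$, and then the first bounds $S$. So
there are Hermitian $P,Q$ for which the functional
$(U,V)\mapsto\sigma(P\circ V)-\sigma(Q\circ U)$ is nonnegative on the
cone and negative at that point. This means that
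\[
 P\succeq0,\qquad Q\succeq0,\qquad(P-Q)\circ\kappa\succeq0,\qquad
 \gamma^2\sigma(P\circ\Gamma_h)<\sigma(Q\circ\Gamma_h).
\]
Write $P=\Gamma_a$ and $Q=\Gamma_b$ with $a_i,b_i\in\C^m$, and take $C$
from (iii). Multiplication by $C$, acting in the last factor of
$H^2(k)\otimes E\otimes\C^m$, leaves $N\otimes\C^m$ invariant. The
adjoint of its restriction maps $h_i\otimes a_i$ to $h_i\otimes b_i$. By
\eqref{eq:gram}, $\sigma(Q\circ\Gamma_h)\le\gamma^2\sigma(P\circ\Gamma_h)$.
This contradiction proves the claim.

By \eqref{eq:sandwich} the diagonal entries of $L$, and hence all its
entries, are bounded by $\gamma^2$. A diagonal argument gives a positive
semi-definite $L$ on $\Xi\times\Xi$ that satisfies \eqref{eq:sandwich} on
every finite subset. Write $L(\xi,\xi')=\ip{l_{\xi'}}{l_\xi}$ with
$l_\xi\in\ell^2$. The vectors $k_z\otimes u$, $(z,u)\in\Xi$, have dense
span. So $T(k_z\otimes u)=k_z\otimes l_{(z,u)}$ defines an operator from
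$H^2(k)\otimes E$ to $H^2(k)\otimes\ell^2$ with
\[
 P_N\preceq T^*T\preceq\gamma^2P_N.
\]

It remains to see that $T^*$ is a multiplier on all of $\Omega$. Each
matrix entry $S\in B(H^2(k))$ of $T$ has norm at most $\gamma$, and
$Sk_z=\lambda_zk_z$ for $z\in\Omega_0$ and some scalars $\lambda_z$. Thus
the scalars $a_i=\gamma$ and $b_i=\lambda_{z_i}$ satisfy \eqref{eq:pick}
for any nodes in $\Omega_0$. By (iii) and wot compactness, there is
$\phi\in\M(k)$ with $\gamma\overline{\phi(z)}=\lambda_z$ on $\Omega_0$.
Hence $S^*=\gamma M_\phi$, and $T^*=M_\Phi$ for some
$\Phi\in\M_{\ell^2,E}$.
\end{proof}

The third lemma adapts Sarason's duality method \cite{Sa}, in the form
with cyclic invariant subspaces used by Davidson and Hamilton \cite{DH}.

\begin{lemma}\label{lem:C}
Condition {\upshape(v)} implies condition {\upshape(iii)}.
\end{lemma}

\begin{proof}
Let $\omega\ne y$, and take $L$ from Definition~\ref{def:pick} for
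$N=H_\omega$. Then $L(\omega,\omega)=0<L(y,y)$. The function
$\phi=L(\cdot,y)$ satisfies
\begin{equation}\label{eq:column}
 \phi(z)\overline{\phi(w)}\,k(z,w)\preceq L(y,y)L(z,w)k(z,w)
 \preceq\gamma^2L(y,y)\,k(z,w).
\end{equation}
It is therefore a multiplier, and $\phi(\omega)=0\ne\phi(y)$. So
multipliers separate points, and the kernel functions are linearly
independent.

Let data satisfying \eqref{eq:pick} be given, and let $Y$ be a finite set
containing the $z_i$. Restriction identifies
$\mathcal H=\operatorname{span}\{k_y:y\in Y\}$ with the space of all
functions on $Y$. Every $C:Y\to M_r$ is a multiplier of
$\mathcal H\otimes\C^r$; call its norm $\|C\|_Y$. It suffices to find,
for each $Y$, an interpolating $C$ with $\|C\|_Y\le\gamma$. Indeed, these
functions are pointwise bounded by $\gamma$, and a pointwise cluster
point as $Y$ increases satisfies $[\gamma^2-C(z)C(w)^*]k(z,w)\succeq0$ on
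$\Omega$.

Suppose there is no such $C$ for some $Y$. Separate $(b_i)_i$ from the
compact, convex, balanced set
$\{(C(z_i)^*a_i)_i:\|C\|_Y\le\gamma\}$. This gives $w_i\in\C^r$ such that
\[
 \Big|\sum_i\ip{w_i}{b_i}\Big|>\gamma,
 \quad\text{while}\quad
 \lambda(C)=\sum_i\ip{w_i}{C(z_i)^*a_i}
\]
is a functional of norm less than one. By the Hahn--Banach theorem and
trace duality, $\lambda(C)=\sum_{\nu=1}^{n_0}\ip{M_Cf_\nu}{f'_\nu}$,
where $f_\nu,f'_\nu\in\mathcal H\otimes\C^r$, $\sum\|f_\nu\|^2<1$ and
$\sum\|f_\nu'\|^2<1$. Append $m$ further terms
\[
 f_{n_0+i}=\varepsilon 1_{\{z_i\}}\otimes w_i,\qquad f'_{n_0+i}=0,
\]
with $\varepsilon>0$ so small that $\sum\|f_\nu\|^2<1$ still holds. Put
$n=n_0+m$, and regard $f=(f_\nu)$ and $f'=(f'_\nu)$ as vectors in
$\mathcal H\otimes\C^n\otimes\C^r$. The vectors
$u_i=\varepsilon^{-1}\delta_{n_0+i}\in\C^n$ satisfy
\begin{equation}\label{eq:w}
 \ip{f}{k_{z_i}\otimes u_i\otimes v}=\ip{w_i}{v},\qquad v\in\C^r.
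\end{equation}
Consequently, for every $C$,
\begin{equation}\label{eq:two}
 \ip{M_Cf}{f'}=\lambda(C)
 =\Big\langle M_Cf,\sum_ik_{z_i}\otimes u_i\otimes a_i\Big\rangle.
\end{equation}

Write $f=\sum_{s=1}^rf^s\otimes\delta_s$, and let $V_y\subset\C^n$ be the
span of $f^1(y),\dots,f^r(y)$. Consider the zero subspace
\[
 N=\{h\in H^2(k)\otimes\C^n:h(y)\in V_y\text{ for all }y\in Y\},
\]
and put $N_Y=N\cap(\mathcal H\otimes\C^n)$. Since
$N^\perp\subset\mathcal H\otimes\C^n$, the projections $P_N$ and
$P_{N_Y}$ agree on $\mathcal H\otimes\C^n$. Let
$h_i=P_N(k_{z_i}\otimes u_i)$. As $C$ varies, $M_Cf$ ranges over exactly
$N_Y\otimes\C^r$. By \eqref{eq:two}, $\sum h_i\otimes a_i$ is the
projection of $f'$ onto this space, so it has norm less than one. On the
other hand, $f\in N_Y\otimes\C^r$ and \eqref{eq:w} give
\[
 \Big\|\sum_ih_i\otimes b_i\Big\|
 \ge\Big|\Big\langle f,\sum_ih_i\otimes b_i\Big\rangle\Big|
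 =\Big|\sum_i\ip{w_i}{b_i}\Big|>\gamma.
\]

Let $L_N$ be the kernel that (v) provides for $N$. The matrix
$L=[\ip{L_N(z_i,z_j)u_j}{u_i}]$ is positive semi-definite and satisfies
\eqref{eq:sandwich}, with $\kappa=[k(z_i,z_j)]$. Using \eqref{eq:gram} at
the two ends and \eqref{eq:pick} in the middle, we obtain
\[
 \gamma^2<\sigma(\Gamma_h\circ\Gamma_b)
 \le\sigma(L\circ\kappa\circ\Gamma_b)
 \le\sigma(L\circ\kappa\circ\Gamma_a)
 \le\gamma^2\sigma(\Gamma_h\circ\Gamma_a)<\gamma^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii). By Lemmas~\ref{lem:A} and~\ref{lem:B}, (ii)
implies (iv). Taking $L(z,w)=\Phi(z)\Phi(w)^*$ shows that (iv) implies
(v), and Lemma~\ref{lem:C} then gives (iii).

Assume (iii). By Lemma~\ref{lem:B}, (iv) holds, and the Douglas lemma
shows that $\ran M_\Phi=N$ there. So every point is a Gleason point. Now
let $A\in\M_{E,G}$ and $B\in\M_{F,G}$ satisfy
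$M_AM_A^*\succeq M_BM_B^*$. For finitely many $z_i\in\Omega$ and
$v_i\in G$, the vectors $a_i=A(z_i)^*v_i$ and $b_i=B(z_i)^*v_i$ satisfy
\eqref{eq:pick} and span finite-dimensional spaces. Hence some
$C\in\M_{F,E}$ with $\|C\|\le\gamma$ satisfies
$C(z_i)^*A(z_i)^*v_i=B(z_i)^*v_i$. By wot compactness, one such $C$ works
for all $z$ and $v$. Then $AC=B$, and (i) holds.

For $\gamma=1$, condition (v) with $N=H_\omega$ says that $k$ is a
complete Pick kernel. Conversely, let $k$ be complete Pick. Factoring $L$
in $K_{H_\omega}=Lk$ as $g(z)g(w)^*$ gives $M_gM_g^*=P_{H_\omega}$, so
$k$ is a Gleason kernel. Its multiplier algebra has the $1$-Douglas
property by \cite{BTV}; see \cite[Theorem~7.1]{MT} for kernels with
zeros. Thus (i) holds.
\end{proof}

\begin{remark}\label{rem:finite}
Suppose the rows in Definition~\ref{def:gleason} can be chosen finite on
a set of uniqueness. For nodes in that set, Lemma~\ref{lem:A} uses only
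finite matrices. The $\gamma$-corona property for finite matrices
therefore implies the full $\gamma$-Douglas property for such kernels.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
By Theorem~\ref{thm:main}, the first two conditions are equivalent and
imply the third. Assume the third, and suppose that for each $j\ge1$ some
invariant $N_j\subset H^2(k)\otimes E_j$ violates (iv) with constant $j$.
Write $N=\bigoplus N_j$ as $\ran M_\Phi$. After scaling $\Phi$, the
Douglas lemma gives $P_N\preceq M_\Phi M_\Phi^*\preceq\gamma^2P_N$ for
some $\gamma$. Then $P_{E_j}\Phi$ satisfies (iv) for $N_j$ with constant
$\gamma$, which is impossible for $j\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bergman}]
Fix $\omega\in\Omega$ and $1<\tau<d/(d-1)$. Skoda's division theorem
\cite{Sk}, applied to the $d$ functions $z_j-\omega_j$, says that a
holomorphic $f$ with
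$\int_\Omega|f|^2|z-\omega|^{-2\tau(d-1)-2}<\infty$ can be written as
$\sum(z_j-\omega_j)f_j$, where the $f_j$ are holomorphic and
$\int_\Omega|f_j|^2|z-\omega|^{-2\tau(d-1)}<\infty$. Every
$f\in H_\omega$ meets the hypothesis, and $f_j\in H^2(k)$ because
$\Omega$ is bounded. So $k$ is a Gleason kernel.

Suppose the $\gamma$-Douglas property holds. Let $N_n$ consist of the
functions vanishing to order at least $n$ at $\omega$, and take
$\Phi=[\phi_1\ \phi_2\ \cdots]$ from (iv) for $N_n$. The projection $Q$
onto $N_n\ominus N_{n+1}$ has rank at least $n+1$, since $d\ge2$. Each
$\phi_j=\phi_j\cdot1$ lies in $N_n$, so $QM_{\phi_j}$ vanishes on
$H_\omega$. With $e=k_\omega/\|k_\omega\|$,
\[
 n+1\le\operatorname{tr}(QM_\Phi M_\Phi^*Q)=\sum_j\|Q(\phi_je)\|^2
 \le\int_\Omega\sum_j|\phi_j|^2|e|^2\le\gamma^2.
\]
This fails for large $n$.
\end{proof}

\section{The Proof of Theorem \ref{thm:exotic}}\label{sec:exotic}

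Since $\psi$ is odd, each element of $H^2(k)$ is uniquely of the form
$f(z^2)+\psi(z)g(z^2)$ with $f,g\in H^2(\D)$, and its squared norm is
$\|f\|^2+\|g\|^2$. Thus, for a bounded holomorphic matrix function
$\Phi$, the function $\Phi(z^2)$ is a multiplier of norm
$\|\Phi\|_\infty$. The function $\psi^2$ is even and bounded by $1/4$. It
follows that $\|M_\psi\|\le1$ and $\|M_{\psi^n}\|\le2^{1-n}$. Collecting
the positive and the negative terms in
\[
 \frac1{k(z,w)}
 =(1-z^2\bar w^2)\sum_{n\ge0}(-1)^n\psi(z)^n\overline{\psi(w)}^{\,n}
\]
produces two bounded rows $p$ and $q$. So $k$ is nice.

We verify condition (iii) of Theorem~\ref{thm:main} with $\gamma=\sqrt2$.
Given data satisfying \eqref{eq:pick}, put
$\tilde a_i=a_i\oplus\overline{\psi(z_i)}a_i$. The matrix
\[
 \Big[\frac{\ip{\tilde a_j}{\tilde a_i}-\ip{b_j}{b_i}}
 {1-z_i^2\bar z_j^2}\Big]
\]
is the sum of the matrix in \eqref{eq:pick} and the positive
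semi-definite matrix with entries
$\psi(z_i)\overline{\psi(z_j)}\ip{b_j}{b_i}/(1-z_i^2\bar z_j^2)$. Apply
the classical tangential Nevanlinna--Pick theorem, that is, (iii) with
constant one for the Szeg\H{o} kernel, at the points $z_i^2$. It gives a
holomorphic column $\binom{C_1}{C_2}$ of supremum norm at most one with
\[
 C_1(z_i^2)^*a_i+\overline{\psi(z_i)}\,C_2(z_i^2)^*a_i=b_i.
\]
Then $C(z)=C_1(z^2)+\psi(z)C_2(z^2)$ interpolates the data, and
$\|C\|\le\|[\,1\ \ \psi\,]\|\le\sqrt2$.

Now suppose that a complete Pick kernel $s$ on $\D$ has the same
multipliers as $k$. A multiplier $\phi$ lies in $H^2(k)$, say
$\phi=f(z^2)+\psi g(z^2)$. Applying $M_\phi$ to even functions shows that
$\|g\|_\infty\le\|\phi\|_{\M(k)}$. By the closed graph theorem, there is
therefore a constant $c$ with
\begin{equation}\label{eq:odd}
 |\phi(z)-\phi(-z)|\le c\,|\psi(z)|\,\|\phi\|_{\M(s)}.
\end{equation}

For a complete Pick kernel, $s(z,w)\ne0$ is an equivalence relation; see
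the proof of \cite[Theorem~7.1]{MT}. The indicator functions of its
classes are multipliers, hence holomorphic, so $s$ has no zeros. After a
rescaling, which does not change the multipliers, $s(\cdot,0)=1$. Then
\[
 s(z,w)=\frac1{1-\ip{\beta(z)}{\beta(w)}}
\]
for a map $\beta$ into the open unit ball of a Hilbert space. The
functions $\ip{\beta(\cdot)}{v}$ are multipliers, so $\beta$ is
holomorphic. Being bounded, it has radial limits $\beta(\zeta)$ in norm
at almost every point $\zeta$ of the circle.

Each such limit has norm one. Otherwise $s(r\zeta,r'\zeta)$ would have a
finite positive limit as $r,r'\to1$, and $s_{r\zeta}$ would converge in
norm to a nonzero vector. As
$M_\phi^*s_{r\zeta}=\overline{\phi(r\zeta)}s_{r\zeta}$, every multiplier
would have a radial limit at $\zeta$. But the bounded even function
$\exp(i\log(1-\bar\zeta^2z^2))$ has none.

Fix $z$, and let $L$ be the kernel in the complete Pick condition for $s$
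at the base point $-z$. As in \eqref{eq:column}, $\phi=L(\cdot,z)$ is a
contractive multiplier of $H^2(s)$, and
\[
 \phi(-z)=0,\qquad\phi(z)=1-\frac{|s(z,-z)|^2}{s(z,z)s(-z,-z)}.
\]
Since $\psi(1)=0$, \eqref{eq:odd} gives $\phi(z)\le1/2$ for all $z\in\D$
near $1$. For those $z$,
\[
 |1-\ip{\beta(z)}{\beta(-z)}|^2
 \le2\,(1-\|\beta(z)\|^2)(1-\|\beta(-z)\|^2).
\]
Taking radial limits gives $\beta(\zeta)=\beta(-\zeta)$ almost everywhere
on an arc. Hence $\beta$ is even. Then $s_z=s_{-z}$ for all $z$, and
every multiplier is even. This contradicts $\psi\in\M(k)$. \qed

\section{The Proof of Theorem \ref{thm:corona}}\label{sec:corona}

One function serves for all the spaces. Choose $V_1,V_2\in B(\ell^2)$
with $V_aV_b^*=\delta_{ab}I$. Put $U_j=I$ for $j<0$, and
\[
 U_j(z,w)=\tfrac1{\sqrt2}\big(z^{2^j}V_1+w^{2^j}V_2\big),\qquad j\ge0.
\]
On $E=\bigoplus_{j\in\mathbb Z}\ell^2\cong\ell^2$, define the weighted
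shift $T(z,w)$ by $(Tx)_{j+1}=U_jx_j$. It is holomorphic and contractive
on $\D^2$. For $0<c<1$, let
\[
 A_c=(I-cT)^{-1}(T-cI).
\]

\begin{lemma}\label{lem:noinverse}
The function $A_c(\zeta,\zeta)$ has no bounded holomorphic right inverse
on $\D$.
\end{lemma}

\begin{proof}
Otherwise $T(\zeta,\zeta)-cI$ also has such an inverse, say $X$. For
$j\ge0$ we have $U_j(\zeta,\zeta)=\zeta^{2^j}V$, where
$V=(V_1+V_2)/\sqrt2$ satisfies $VV^*=I$. Fix $n\ge1$ and a unit vector
$e\in\ell^2$. Let $y\in E$ be the unit vector whose only nonzero
coordinate is $y_1=V^{*n}e$. The function $x=Xy$ satisfies
\[
 \zeta Vx_0-cx_1=V^{*n}e,\qquad
 cx_{j+1}=\zeta^{2^j}Vx_j\quad(j\ge1).
\]
Thus $x_1(0)=-c^{-1}V^{*n}e$ and
$x_{n+1}=c^{-n}\zeta^{2^{n+1}-2}V^nx_1$. So $-c^{-n-1}e$ is a Taylor
coefficient of $x_{n+1}$. It follows that
$\sup_\D\|X\|\ge c^{-n-1}$ for every $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decay}
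Let $R$ be multiplication by $T(z,w)$ on $H^2(\D^2)\otimes E$, or by
$T(\zeta,\zeta)$ on the $E$-valued space of the kernel
$(1-z\bar w)^{-\alpha}$ on $\D$, where $1<\alpha\le2$. Then
$\Delta=I-RR^*\succeq0$, and
\[
 \sum_{r\ge0}\|R^r\Delta R^{*r}\|^{1/2}<\infty.
\]
\end{lemma}

\begin{proof}
On these spaces the multiplier norm is the supremum norm, so
$\Delta\succeq0$. Let $Z$ and $W$ be the coordinate multipliers, with
$Z=W$ in the case of the disk. For $j\ge0$ and any operator $Y$ on the
scalar space,
\[
 M_{U_j}(Y\otimes I)M_{U_j}^*
 =\tfrac12\big(Z^{2^j}YZ^{*2^j}+W^{2^j}YW^{*2^j}\big)\otimes I.
\]
Hence $R^r\Delta R^{*r}$ is block diagonal. Its nonzero blocks occur in
the positions $j+1+r$ with $j\ge0$. With $m=2^j$, such a block is
$D\otimes I$, where
\[
 D=2^{-r-1}\sum_{i=0}^{2^r-1}
 S_i\big[(I-Z^mZ^{*m})+(I-W^mW^{*m})\big]S_i^*,
 \qquad S_i=Z^{2mi}W^{2m(2^r-1-i)}.
\]

On the bidisk, $S_i(I-Z^mZ^{*m})S_i^*$ is the projection onto a span of
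monomials whose degrees in $z$ lie in $[2mi,2mi+m)$. These projections
are mutually orthogonal, and the same is true of the terms with $W$.
Therefore $\|D\|\le2^{-r}$.

On the disk, $D=Z^M(I-Z^mZ^{*m})Z^{*M}$ with $M=2m(2^r-1)$. Write
$(1-x)^{-\alpha}=\sum a_nx^n$, with $a_n=0$ for $n<0$. Then
\[
 D\zeta^n=\frac{a_{n-M}-a_{n-M-m}}{a_n}\,\zeta^n.
\]
The increments $a_n-a_{n-1}$, $n\ge0$, are the coefficients of
$(1-x)^{1-\alpha}$, so they are positive and nonincreasing. The numerator
is thus at most $a_{m-1}$, and it vanishes unless $n\ge M$. So
$\|D\|\le a_{m-1}/a_M$. Now $a_n$ is comparable to $(n+1)^{\alpha-1}$,
and $M\ge2^rm$ for $r\ge1$. Therefore $\|D\|\le K2^{-r(\alpha-1)}$, with
$K$ depending only on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corona}]
First consider a space from Lemma~\ref{lem:decay}, and let $\Sigma$ be
the sum appearing there. Let $A$ be $A_c(z,w)$ or $A_c(\zeta,\zeta)$, as
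appropriate. Since
$(I-cR)(I-cR^*)-(R-c)(R^*-c)=(1-c^2)\Delta$, we have
\[
 I-M_AM_A^*=(1-c^2)(I-cR)^{-1}\Delta(I-cR^*)^{-1}.
\]
The Neumann series gives $\|(I-cR)^{-1}\Delta^{1/2}\|\le\Sigma$ for all
$0<c<1$. Hence
\[
 0\preceq I-M_AM_A^*\preceq(1-c^2)\Sigma^2I,
\]
and $\delta^2I\preceq M_AM_A^*\preceq I$ once $c$ is close to $1$.

The corresponding kernel inequalities
$\delta^2kI\preceq A(z)A(w)^*k\preceq kI$ persist when $k$ is multiplied
by a positive semi-definite kernel. So $A_c(z_1,z_2)$ satisfies them on
$\D^d$. For the ball, put $u=z_1\bar w_1$, $v=\ip zw-u$ and
$\alpha'=\min(\alpha,2)$. Since $|u|+|v|<1$,
\[
 (1-\ip zw)^{-\alpha}=(1-u)^{-\alpha'}
 \sum_{n\ge0}\binom{\alpha+n-1}{n}\frac{v^n}{(1-u)^{n+\alpha-\alpha'}},
\]
and the sum is positive semi-definite. So $A_c(z_1,z_1)$ satisfies the
inequalities on $\mathbb B^d$, with $c$ chosen for $\alpha'$.

Finally, restrict to the disk $(\zeta,\zeta,0,\dots,0)$ in the polydisk,
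or to $(\zeta,0,\dots,0)$ in the ball. By Lemma~\ref{lem:noinverse},
there is no bounded holomorphic right inverse.
\end{proof}

\section{Examples and Questions}\label{sec:questions}

The Fock space has the Douglas property only because its multipliers are
constant \cite[Example~5.4]{MT}. The next example shows that an abundance
of multipliers is no substitute for the Gleason condition.

\begin{example}\label{ex:dense}
Let $k(z,w)=\sum a_n(z\bar w)^n$ on $\D$, where $a_n=j!$ for
$2^j\le n+1<2^{j+1}$. Since $(1-z\bar w)k\succeq0$, the operator-valued
multipliers are the bounded holomorphic functions, with the supremum
norm. In particular, $\M(k)$ is dense in $H^2(k)$. Near the origin,
$1-1/k=x+x^3-x^4+\cdots$ with $x=z\bar w$, so $k$ is not a complete Pick
kernel.

Nevertheless, $\M(k)$ has the $1$-Douglas property. Let $A$ be a
multiplier, let $\xi$ be a vector polynomial of degree $d$, and let
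$\eta_l$ be the Fourier coefficients of $A^*\xi$ on the circle. For
$2^j>d$, put $n=2^j-1$ and $f_j=\sqrt{j!}\,z^n\xi$. Computing in the
orthonormal basis $(\sqrt{a_i}z^i)$ gives
\[
 \|M_A^*f_j\|^2=\sum_{l=-n}^{d}\frac{a_{n+l}}{j!}\,\|\eta_l\|^2.
\]
The weights equal $1$ for $l\ge0$ and are at most $1/j$ for $l<0$. So
this quantity tends to $\|T_A^*\xi\|^2$, where $T_A$ is multiplication by
$A$ on the Hardy space. Thus $M_AM_A^*\succeq M_BM_B^*$ implies
$T_AT_A^*\succeq T_BT_B^*$, and Leech's theorem gives a contractive
multiplier $C$ with $AC=B$.
\end{example}

We leave three questions open.

\begin{problem}
What is the infimum of the numbers $\gamma$ for which some $\gamma$-Pick
space has no equivalent complete Pick norm? By Theorem~\ref{thm:exotic},
it is at most $\sqrt2$.
\end{problem}

\begin{problem}
Do finite matrices suffice in condition (i) of Theorem~\ref{thm:main} for
every Gleason kernel? Remark~\ref{rem:finite} and
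\cite[Theorem~7.3]{MT} give partial answers.
\end{problem}

\begin{problem}
Can a multiplier of $H^2(\D^2)$ with finitely many rows be surjective
without having a bounded holomorphic right inverse? The function $A_c$
has infinitely many rows, so Theorem~\ref{thm:corona} does not decide the
scalar corona problem.
\end{problem}

\end{document}
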